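\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{{\left\Vert #1 \right\Vert}}
\newcommand{\inp}[1]{{\left\langle #1 \right\rangle}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\Mdim}{dim_M}
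\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Boundary singular points in NSE]{Boundary singular points in the Navier--Stokes equations have Minkowski dimension at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider suitable weak solutions of the three-dimensional Navier--Stokes equations near a smooth no-slip boundary.
We prove that a boundary point is regular if the scaled Dirichlet integral is small at a single scale, whatever the size of the pressure and of the kinetic energy.
It follows that compact sets of boundary singular points have parabolic Minkowski dimension at most $1$.
In fact, their covering numbers are integrable functions of the radius.
\end{abstract}

\maketitle

\section{Introduction}
\label{S1}

This paper concerns the size of the set of boundary points at which a suitable weak solution of the incompressible Navier--Stokes equations
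\begin{equation}
\label{NS}
\begin{split}
\partial_t \bv + (\bv \cdot \nabla) \bv - \Delta \bv + \nabla \pi &= 0, \\
\divv \bv &= 0
\end{split}
\end{equation}
in three dimensions can be singular.
The velocity $\bv$ is required to vanish on the boundary, and $\pi$ denotes the pressure.

Partial regularity theory began with Scheffer \cite{Sch}.
Caffarelli, Kohn, and Nirenberg \cite{CKN} proved that an interior point $z$ is regular when the quantity
\begin{equation}
\label{E11}
r^{-1} \int_{Q(z,r)} |\nabla \bv|^2 \,dyds
\end{equation}
is small for \emph{all} small $r$, and deduced that the interior singular set is null for the one-dimensional parabolic Hausdorff measure.
Both statements were carried over to flat boundaries by Seregin \cite{Se2} and to curved ones by Seregin, Shilkin, and Solonnikov \cite{SSS}.
Logarithmic refinements of the interior result are due to Choe and Lewis \cite{CL} and Lei and Ren \cite{LR}, among others.

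The Minkowski dimension is defined through coverings by cylinders of equal size.
To estimate it one needs a criterion at \emph{one} prescribed scale, and the criteria used so far contain other quantities besides \eqref{E11}.
These quantities are responsible for a loss in the exponent.
In the interior, the bound $5/3$ of Robinson and Sadowski \cite{RS} has been lowered in a series of papers, including \cite{Ku, KP, KY, WW}, to $7/6$ by Wang and Yang \cite{WY} and recently to $15/13$ by Lu, Chi, and Ren \cite{LCR}.
For a flat boundary, Choe and Yang \cite{CY} obtained the bound $3/2$.
Wang and Yang \cite{WY} improved it to $10/9$, which is the best earlier boundary result known to us.

We show that at the boundary there need be no loss at all.
Let $N(K,r)$ be the least number of parabolic cylinders of radius $r$ that cover $K$.

\begin{thm}
\label{T}
Let $(\bv,\pi)$ be a boundary suitable weak solution near a smooth boundary, flat or curved, and let $\cS$ be its set of boundary singular points.
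Then every compact set $K \subset \cS$ satisfies
\begin{equation}
\label{E12}
\int_0^1 N(K,r) \,dr < \infty.
\end{equation}
In particular:
\begin{enumerate}[\rm (i)]
\item
the parabolic Minkowski dimension of $K$ is at most $1$, and $rN(K,r) \to 0$ as $r \to 0$;
\item
the parabolic Hausdorff measure of $\cS$ with the gauge $r\log(1/r)$ is zero.
\end{enumerate}
\end{thm}

Thus the Minkowski bound reaches the known Hausdorff bound, and the Hausdorff measure theorems of \cite{Se2, SSS} are improved by a full logarithm.
The pressure is only assumed to be in $L^{3/2}$.

We close the introduction with some comments on the proof.
The theorem follows from Proposition \ref{P}: a boundary point is regular as soon as \eqref{E11}, or even a weaker norm of $\nabla\bv$, is small at one scale.
For comparison, the one-scale boundary criteria of \cite{Se2, Se4, CY, WY} involve the pressure, and the criterion of Li \cite{Li} asks for a small space-time $L^4$ norm on the whole domain.
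A known obstacle to removing the pressure is that the Caccioppoli inequality fails near a no-slip boundary; see Chang and Kang \cite{CK}.
We therefore never try to propagate the smallness of the gradient.
We use it once, together with a three-ball inequality, to bound the velocity in a norm whose time exponent exceeds $2$.
We then iterate on the velocity and on the convective term.
This is possible because the convective term only involves derivatives along vector fields tangent to the boundary, and for Stokes flows such derivatives can be estimated without the pressure.

Several ingredients come from earlier work.
The splitting into a forced and a homogeneous Stokes flow is the one in \cite{Se2, GKT, CY}.
Writing the energy inequality for the solution minus a linear flow is in the spirit of Wolf \cite{Wo} and Albritton, Barker, and Prange \cite{ABP}.
Estimates by duality are standard for very weak solutions \cite{FGS}, and the structure of the convective term just mentioned is familiar from the study of boundary layers; see, for instance, \cite{MR}.

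\section{The Minkowski Dimension}
\label{S2}

Here we fix the notions of size used in Theorem \ref{T} and explain what \eqref{E12} implies.
For $z=(x,t)$ let $B(x,r)$ be the open ball in $\bR^3$ and let $Q(z,r) = B(x,r) \times (t-r^2,t)$.

\begin{defn}[The parabolic Minkowski dimension]
For a bounded set $K \subset \bR^3 \times \bR$, let $N(K,r)$ be the least cardinality of a covering of $K$ by cylinders $Q(z,r)$, and put
\[
\Mdim(K) = \limsup_{r\to0} \frac{\log N(K,r)}{-\log r}.
\]
\end{defn}

\begin{defn}[The parabolic Hausdorff measure]
A gauge is a positive nondecreasing function $\Lambda$, defined for small $r>0$, with $\Lambda(0+)=0$.
The associated measure is
\[
\cH^\Lambda(S) = \lim_{\rho\to0} \inf \Big\{ \sum_k \Lambda(r_k) : S \subset \bigcup_k Q(z_k,r_k),\ r_k \le \rho \Big\}.
\]
\end{defn}

\begin{rem}
\label{R1}
Suppose that $K$ satisfies \eqref{E12}.
Since $N(K,\cdot)$ is nonincreasing,
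\[
rN(K,r) \le \int_0^r N(K,\rho) \,d\rho \to 0,
\]
and so $\Mdim(K) \le 1$.
If $1/\Lambda$ is not integrable at $0$, then \eqref{E12} also forces $\liminf_{r\to0} \Lambda(r)N(K,r)=0$, whence $\cH^\Lambda(K)=0$.
This applies to $\Lambda(r)=r\log(1/r)$.
\end{rem}

In the opposite direction, Hausdorff measures give no information about $\Mdim$.

\begin{ex}
Let $J = \set{0} \cup \set{1/\log n : n \ge 3}$.
The gaps of $J$ in $[0,1/\log n]$ are shorter than $1/n$, so at least $c/(r\log(1/r))$ intervals of length $r$ are needed to cover $J$.
Hence the compact set $(J \times J \times \set{0}) \times J$ has parabolic Minkowski dimension $4$, the largest value possible in $\set{x_3=0}$.
Being countable, it is null for every $\cH^\Lambda$.
\end{ex}

\section{Preliminaries}
\label{S3}

This section contains the definition of solutions, the scaled functionals, and the known results that we use.

Let $\Omega \subset \bR^3$ be a bounded domain with $C^\infty$ boundary, let $O$ be an open ball, and put
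\[
D_T = (\Omega \cap O) \times (0,T), \qquad \Gamma_T = (\partial\Omega \cap O) \times (0,T].
\]
The setting of \cite{CY} is recovered by choosing $\Omega$ so that $\Omega \cap O$ is a half ball.
As our results are local, they also apply to the half space and to exterior domains.
We write $B^+(x,r) = B(x,r) \cap \Omega$ and $Q^+(z,r) = B^+(x,r) \times (t-r^2,t)$.
The space $\cL^{a,b}$ is $L^b_t L^a_x$, so the first exponent refers to space.

\begin{defn}[Boundary suitable weak solutions \cite{SS}]
We call $(\bv,\pi)$ a boundary suitable weak solution in $D_T$ if
\begin{enumerate}
\item
$\bv \in \cL^{2,\infty}(D_T)$, $\nabla\bv \in L^2(D_T)$, and $\pi \in L^{3/2}(D_T)$;
\item
\eqref{NS} holds in $D_T$ in the sense of distributions, and $\bv$ has zero trace on $\Gamma_T$;
\item
for almost every $t \in (0,T)$ and every nonnegative $\phi \in C_c^\infty(O \times (0,\infty))$,
\begin{equation}
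\label{LEI}
\begin{split}
&\int_\Omega |\bv(t)|^2 \phi(t) + 2 \int_0^t\!\!\int_\Omega |\nabla \bv|^2 \phi \\
&\qquad \le \int_0^t\!\!\int_\Omega |\bv|^2 (\partial_t \phi + \Delta \phi) + (|\bv|^2 + 2\pi) \bv \cdot \nabla \phi .
\end{split}
\end{equation}
\end{enumerate}
A point $z \in \Gamma_T$ is regular if $\bv$ is H\"older continuous on the intersection of $D_T$ with a space-time neighborhood of $z$.
The remaining points form the relatively closed set $\cS \subset \Gamma_T$.
\end{defn}

Throughout the paper we fix the exponents
\begin{equation}
\label{E31}
\sigma = 10^{-4}, \qquad q = \frac{2}{1-\sigma}, \qquad \frac1l = \frac12+\frac1q, \qquad m = \frac6\sigma.
\end{equation}
Note that $2<q<8/3$ and $1<l<q/2$.

Let $\mu \in (0,1/100]$ be a constant, small enough for Lemma \ref{L2} below.
There is $r_0=r_0(\Omega)>0$ with the following property.
If $x \in \partial\Omega$ and $r \le r_0$, then a suitable rotation of $r^{-1}(\Omega-x)$ coincides in $B(0,2)$ with $\set{y_3>\gamma(y_1,y_2)}$, where
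\[
\gamma(0)=0, \qquad \nabla\gamma(0)=0, \qquad |\nabla^k\gamma| \le \mu \quad (1 \le k \le 4).
\]
We call this rotated and dilated domain a \emph{normalized copy} of $\Omega$.
When working in it, we still denote it by $\Omega$, omit the center $0$ from balls and cylinders, and set
\[
d(y) = y_3-\gamma(y_1,y_2).
\]
On $B^+(1)$ the function $d$ is comparable to $\dist(\cdot,\partial\Omega)$.
A radius $r$ is \emph{admissible} for $z \in \Gamma_T$ if $r \le r_0$ and $Q(z,r) \subset O \times (0,T)$.

\begin{nota}
We write $A \lesssim B$ if $A \le CB$, where $C$ depends only on the original domain and on the exponents involved.
In particular, $C$ is the same for all normalized copies, and so are the constants $K_1,K_2,K_3$ below.
In a normalized copy, $\norm{\cdot}_{a,b;r}$ is the norm of $\cL^{a,b}(Q^+(r))$ and $\norm{\cdot}_{a,b}$ is the norm of $\cL^{a,b}(\Omega\times(-1,0))$.
The spatial average of $f$ over $B^+(x,r)$ is $\inp{f}_r$.
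Finally, $a'=a/(a-1)$ and $a^*=3a/(3-a)$.
\end{nota}

\begin{defn}[Scaled functionals]
For $z \in \Gamma_T$ and admissible $r$, with all norms taken over $Q^+(z,r)$, let
\begin{align*}
E(z,r) &= r^{-2/3} \norm{\nabla\bv}_{\cL^{9/5,2}}, \\
F(z,r) &= r^{\sigma-3/4} \norm{\bv}_{\cL^{4,q}}, \\
G(z,r) &= r^{-4/3} \big( \norm{\nabla\bv}_{L^{3/2}} + \norm{\pi-\inp{\pi}_r}_{L^{3/2}} \big), \\
H(z,r) &= r^{\sigma-3/2} \norm{(\bv\cdot\nabla)\bv}_{\cL^{6/5,l}}, \\
Y(z,r) &= F(z,r) + H(z,r)^{2/3}.
\end{align*}
\end{defn}

These quantities are finite, because the energy class embeds in $\cL^{4,8/3}$.
They are invariant under the scaling $\bv \mapsto r\bv(x+ry,t+r^2s)$, $\pi \mapsto r^2\pi(x+ry,t+r^2s)$.
In proving inequalities between them we may thus take $z=0$ and $r=1$ in a normalized copy.
We usually drop $z$ from the notation.

We shall use the following standard facts in a normalized copy.
Let $1<a<\infty$, and let $f \in W^{1,a}(B^+(1))$ vanish on $\partial\Omega \cap B(1)$.
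Its extension by zero lies in $W^{1,a}(B(1))$ and vanishes on a fixed ball, so the Poincar\'e and Sobolev inequalities hold for $f$ without lower order terms.
The Hardy inequality on vertical segments gives
\begin{equation}
\label{Hardy}
\norm{f/d}_{L^a(B^+(r))} \lesssim \norm{\partial_3 f}_{L^a(B^+(2r))}, \qquad r \le 1/2.
\end{equation}
Next, $B^+(1)$ is star-shaped with respect to the ball $B(e_3/2,1/8)$.
Hence the Sobolev embeddings hold on it with uniform constants, and there is a linear operator $\cB$, the Bogovski\u{\i} operator, such that $\divv \cB k = k$ for $k$ of mean zero on $B^+(1)$ and
\begin{equation}
\label{Bog}
\norm{\cB k}_{W^{1,a}_0} \lesssim \norm{k}_{L^a}, \qquad
\norm{\cB k}_{W^{2,a}_0} \lesssim \norm{k}_{W^{1,a}_0}
\end{equation}
whenever $k$ belongs to the space on the right; see \cite[Section III.3]{Ga}.

We now quote three results.
The first is the maximal regularity theorem of Giga and Sohr \cite{GS}.

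\begin{lem}
\label{L1}
Let $\Omega$ be a normalized copy, $1<a<3$, $1<b<\infty$, and $\bff \in \cL^{a,b}(\Omega\times(-1,0))$.
The problem
\[
\partial_t\bw-\Delta\bw+\nabla p=\bff, \quad \divv\bw=0, \quad \bw|_{\partial\Omega}=0, \quad \bw|_{t=-1}=0, \quad \int_\Omega p=0
\]
has a unique strong solution, and
\begin{align}
\label{E32}
\norm{\partial_t\bw}_{a,b}+\norm{\nabla^2\bw}_{a,b}+\norm{\nabla p}_{a,b} &\lesssim \norm{\bff}_{a,b}, \\
\label{E33}
\norm{\bw}_{a,\infty}+\norm{\nabla\bw}_{a^*,b}+\norm{p}_{a^*,b}+\norm{\bw}_{a^*,b;1} &\lesssim \norm{\bff}_{a,b}.
\end{align}
\end{lem}

\begin{proof}
For the original domain, \eqref{E32} holds by \cite{GS} with a constant independent of the length of the time interval.
The estimate is invariant under parabolic dilations, so it holds in every copy with the same constant.
The first term in \eqref{E33} is at most $\norm{\partial_t\bw}_{a,1}$.
Since $\nabla\bw$ and $p$ have mean zero on $\Omega$, the next two are bounded by the Sobolev--Poincar\'e inequality on $\Omega$, which is also dilation invariant.
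The last one is bounded by the Poincar\'e inequality on $B^+(1)$.
\end{proof}

By uniqueness, the solution does not depend on the choice of $(a,b)$.
It is smooth up to the boundary if $\bff \in C_c^\infty(\Omega\times(-1,0))$.

We say that $(\bh,p)$ is a \emph{Stokes pair} in $Q^+(r)$ if $\bh,\nabla\bh,p \in L^{3/2}(Q^+(r))$, the trace of $\bh$ on $\partial\Omega\cap B(r)$ is zero, and
\[
\partial_t\bh-\Delta\bh+\nabla p=0, \qquad \divv\bh=0
\]
in $Q^+(r)$ in the sense of distributions.
For a flat boundary the next lemma is due to Seregin; see \cite[Section 2]{SS}.
For a curved one it is \cite[Theorems 2.3 and 2.4]{VS}, written here in the original coordinates.

\begin{lem}
\label{L2}
If $\mu$ is small enough, then every Stokes pair in $Q^+(1)$ satisfies
\[
\norm{\,|\bh|+|\nabla\bh|+|\nabla^2\bh|+|\partial_t\bh|+|\nabla p|\,}_{m,3/2;1/4}
\lesssim \norm{\nabla\bh}_{3/2,3/2;1}+\norm{p}_{3/2,3/2;1}.
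\]
\end{lem}

Integration in time and the inequality $\norm{\nabla\bh}_{L^m}^2 \lesssim \norm{\bh}_{L^m}\norm{\bh}_{W^{2,m}}$ then show that
\begin{equation}
\label{E34}
\bh \in \cL^{m,\infty}(Q^+(1/4)), \qquad \nabla\bh \in \cL^{m,3}(Q^+(1/4)).
\end{equation}

The last result is the basic regularity criterion of \cite{Se2, SSS}; see \cite{SS} for the present class of solutions.
We decrease $r_0$ if necessary.

\begin{lem}
\label{L3}
There are $\eta,c>0$, depending only on $\Omega$, such that if $r$ is admissible for $z\in\Gamma_T$ and
\begin{equation}
\label{E35}
r^{-2}\int_{Q^+(z,r)} |\bv|^3+|\pi-\inp{\pi}_r|^{3/2} \,dyds< \eta,
\end{equation}
then $\bv$ is H\"older continuous in the closure of $Q^+(z,cr)$.
\end{lem}

If $t<T$, the strict inequality \eqref{E35} survives a small forward shift of $z$ in time.
Hence \eqref{E35} implies that $z$ is regular in our sense.

\section{Auxiliary lemmas}
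\label{S4}

We prove three inequalities between the scaled functionals, in Lemmas \ref{L5}, \ref{L7}, and \ref{L8}.
The first two do not contain the pressure, and each of them rests on a linear estimate.

We begin with an interpolation inequality.
In a normalized copy, define
\[
[\bu] = \sup\Big\{ \Big|\int \bu\cdot\zeta\Big| : \zeta \in C_c^\infty(B^+(1);\bR^3),\ \divv\zeta=0,\ |\nabla\zeta|\le1 \Big\}.
\]
This seminorm vanishes on gradients.
The boundary condition nevertheless allows it to control $\bu$.

\begin{lem}
\label{L4}
If $\bu \in W^{1,9/5}(B^+(1))$ is divergence free and vanishes on $\partial\Omega\cap B(1)$, then
\[
\norm{\bu}_{L^4(B^+(1/2))} \lesssim [\bu]^\sigma \norm{\nabla\bu}_{L^{9/5}(B^+(1))}^{1-\sigma}.
\]
\end{lem}

\begin{proof}
Assume $\norm{\nabla\bu}_{L^{9/5}}=1$ and extend $\bu$ by zero to $B(1)$.
The extension is divergence free, and $\norm{\bu}_{L^{9/2}(B(1))}\lesssim1$.
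This settles the case $[\bu] \ge 8^{-39}$.
It remains to show that
\begin{equation}
\label{E41}
\norm{\bu}_{L^4(B(1/2))} \lesssim \lambda^{39\sigma} \quad\text{whenever } 0<\lambda<1/8 \text{ and } [\bu]\le\lambda^{39}.
\end{equation}

Let $\chi$ be a smooth function of $d$ with $0\le\chi\le1$, equal to $0$ for $d\le\lambda^{16}$ and to $1$ for $d\ge2\lambda^{16}$, and with $\norm{\chi}_{C^2}\lesssim\lambda^{-32}$.
For $\Psi\in C_c^\infty(B(1);\bR^3)$,
\[
\int \curl\bu\cdot\Psi = \int \bu\cdot\curl(\chi\Psi) + \int (1-\chi)\curl\bu\cdot\Psi .
\]
The field $\curl(\chi\Psi)$ is divergence free and compactly supported in $B^+(1)$.
The last integrand vanishes outside $\set{0<d<2\lambda^{16}}$.
By the H\"older inequality,
\begin{equation}
\label{E42}
\Big|\int \curl\bu\cdot\Psi\Big| \lesssim \big(\lambda^{-32}[\bu]+\lambda^{64/9}\big)\norm{\Psi}_{C^2} \lesssim \lambda^7\norm{\Psi}_{C^2}.
\end{equation}

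Let $\bu_\lambda$ be the mollification of $\bu$ at scale $\lambda$.
At a point of $B(7/8)$, each component of $\Delta\bu_\lambda=-\curl\curl\bu_\lambda$ is an integral as in \eqref{E42}, where $\Psi$ consists of first derivatives of the mollifier.
Then $\norm{\Psi}_{C^2}\lesssim\lambda^{-6}$, so $|\Delta\bu_\lambda|\lesssim\lambda$ in $B(7/8)$.
Subtracting a Newtonian potential, we find a harmonic field $\bh$ with $|\bu_\lambda-\bh|\lesssim\lambda$ in $B(7/8)$.
On the same ball, $\bu-\bu_\lambda$ is $O(\lambda)$ in $L^{9/5}$ and $O(1)$ in $L^{9/2}$.
Therefore
\[
\norm{\bu-\bh}_{L^2(B(7/8))}\lesssim\lambda^{5/6}.
\]

Put $y_0=-e_3/8$.
Then $\bu=0$ in $B(y_0,1/16)$, while $B(1/2)\subset B(y_0,5/8)$ and $B(y_0,3/4)\subset B(7/8)$.
Expansion in spherical harmonics shows that $\int_{B(y_0,r)}|\bh|^2$ is a power series in $r$ with nonnegative coefficients.
This gives the classical three-ball inequality
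\[
\norm{\bh}_{L^2(B(y_0,5/8))} \le \norm{\bh}_{L^2(B(y_0,1/16))}^{\kappa}\norm{\bh}_{L^2(B(y_0,3/4))}^{1-\kappa},
\qquad \kappa=\frac{\log(6/5)}{\log12}>0.07 .
\]
Consequently $\norm{\bu}_{L^2(B(1/2))}\lesssim\lambda^{5\kappa/6}$, and
\[
\norm{\bu}_{L^4(B(1/2))} \le \norm{\bu}_{L^2(B(1/2))}^{1/10}\norm{\bu}_{L^{9/2}(B(1/2))}^{9/10} \lesssim \lambda^{\kappa/12}.
\]
Since $\kappa/12>39\sigma$, this proves \eqref{E41}.
\end{proof}

The equations bound $[\bv(s)]$ uniformly in time, and the pressure plays no part in that bound.
This yields the inequality which starts the iteration.

\begin{lem}
\label{L5}
There is $K_1>1$ such that, if $r$ is admissible for $z\in\Gamma_T$ and $E(z,r)\le1$, then
\[
Y(z,r/2)\le K_1E(z,r).
\]
\end{lem}

\begin{proof}
Take $z=0$, $r=1$, and write $E=E(1)$.
The Sobolev inequality gives $\norm{\bv}_{2,2;1}\lesssim E$.
For $\zeta$ as in the definition of $[\,\cdot\,]$,
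\[
\frac{d}{ds}\int\bv\cdot\zeta = \int(\bv\otimes\bv-\nabla\bv):\nabla\zeta
\]
in the sense of distributions on $(-1,0)$.
Hence, for almost every $s$,
\[
\Big|\int\bv(s)\cdot\zeta\Big| \lesssim \int_{Q^+(1)}|\bv|+|\bv|^2+|\nabla\bv| \lesssim E.
\]
Letting $\zeta$ run through a countable family that is dense in the $L^2$ norm, we get $[\bv(s)]\lesssim E$ for almost every $s$.
Since $(1-\sigma)q=2$, Lemma \ref{L4} gives
\[
\norm{\bv}_{4,q;1/2}^q \lesssim E^{\sigma q}\int_{-1}^0\norm{\nabla\bv(s)}_{L^{9/5}(B^+(1))}^2 \,ds = E^q .
\]
As $1/4+5/9<5/6$ and $1/q+1/2=1/l$, we also have
\[
\norm{(\bv\cdot\nabla)\bv}_{6/5,l;1/2} \lesssim \norm{\bv}_{4,q;1/2}\norm{\nabla\bv}_{9/5,2;1/2} \lesssim E^2.
\]
Thus $Y(1/2)\lesssim E+E^{4/3}\lesssim E$.
\end{proof}

We turn to the second linear estimate.
The vector fields
\[
\tau_1=e_1+(\partial_1\gamma)e_3, \qquad \tau_2=e_2+(\partial_2\gamma)e_3, \qquad \tau_3=d\,e_3
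\]
are tangent to $\partial\Omega$ in $B(1)$.
Given $\bh$, put
\begin{equation}
\label{E43}
g=|\bh|+\sum_{i=1}^3|(\tau_i\cdot\nabla)\bh|+\frac{|\bh\cdot\nabla d|}{d}.
\end{equation}
Every vector $\ba$ equals $a_1\tau_1+a_2\tau_2+d^{-1}(\ba\cdot\nabla d)\tau_3$.
Hence, in $Q^+(1)$,
\begin{equation}
\label{E44}
|(\bh\cdot\nabla)\bh|\lesssim g^2, \qquad |(\ba\cdot\nabla)\bh|\lesssim g\,\frac{|\ba|}{d}.
\end{equation}

\begin{lem}
\label{L6}
Let $\rho=2^{-7}$.
For every Stokes pair $(\bh,p)$ in $Q^+(1)$,
\[
\norm{g}_{m,q;\rho}\lesssim\norm{\bh}_{6/5,q;1}.
\]
\end{lem}

\begin{proof}
In Steps 1 and 2 we assume that the regularity stated in Lemma \ref{L2} and \eqref{E34} holds in all of $Q^+(1)$.
This assumption is only used qualitatively.

Let $L=-\partial_t-\Delta$.
Fix $\chi\in C_c^\infty(B(1)\times(-1,1))$ with $\chi=1$ on $Q(1/2)$.
Integration by parts gives
\begin{equation}
\label{E45}
\int_{Q^+(1)}\bh\cdot(L\psi+\nabla\Phi)=0
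\end{equation}
under the following conditions.
The field $\psi\in C^1([-1,0];W^{2,2}(B^+(1)))$ is divergence free and vanishes on $\partial B^+(1)$ and at the times $-1$ and $0$; its gradient vanishes on $\Omega\cap\partial B(1)$; and $\Phi$ is smooth up to the boundary and vanishes near $\partial B(1)$.

Given $\bff\in C_c^\infty(Q^+(1);\bR^3)$, let $(\bu,P)$ be the smooth solution in $\Omega\times(-1,0)$ of the backward problem
\[
L\bu+\nabla P=\bff, \quad \divv\bu=0, \quad \bu|_{\partial\Omega}=0, \quad \bu|_{t=0}=0, \quad \int_\Omega P=0.
\]
Lemma \ref{L1} applies to it after reversing time.
We build two test fields from $\bu$.

\begin{enumerate}[\bf{Step} 1)]
\item
Let $(a,b)$ be one of the pairs $(6/5,2)$, $(2,6)$, $(6,m)$.
We claim that
\begin{equation}
\label{E46}
\norm{\bh}_{b,q;1/2}\lesssim\norm{\bh}_{a,q;1}.
\end{equation}
In each case $b'\le2$ and $b'\le a'\le(b')^*$, so Lemma \ref{L1} gives
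\begin{equation}
\label{E47}
\norm{\partial_t\bu}_{b',q';1}+\norm{\,|\bu|+|\nabla\bu|+|P|\,}_{a',q';1}\lesssim\norm{\bff}_{b',q'}.
\end{equation}
The function $k=\nabla\chi\cdot\bu=\divv(\chi\bu)$ has mean zero on $B^+(1)$ and vanishes on $\partial B^+(1)$.
Thus $\psi=\chi\bu-\cB k$ is allowed in \eqref{E45}, and
\[
L\psi+\nabla(\chi P)=\chi\bff+R, \qquad
R=P\nabla\chi+(L\chi)\bu-2(\nabla\chi\cdot\nabla)\bu-L\cB k .
\]
By \eqref{Bog} and the embedding $W^{1,b'}_0\subset L^{a'}$, at each time we have
\[
\norm{L\cB k}_{L^{a'}} \le \norm{\cB\partial_tk}_{L^{a'}}+\norm{\Delta\cB k}_{L^{a'}}
\lesssim \norm{\partial_tk}_{L^{b'}}+\norm{k}_{W^{1,a'}}.
\]
With \eqref{E47} this shows that $\norm{R}_{a',q';1}\lesssim\norm{\bff}_{b',q'}$.
Now \eqref{E45} yields
\[
\Big|\int\chi\bh\cdot\bff\Big|=\Big|\int\bh\cdot R\Big|\lesssim\norm{\bh}_{a,q;1}\norm{\bff}_{b',q'},
\]
and \eqref{E46} follows by duality.

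\item
We claim that
\begin{equation}
\label{E48}
\norm{(\tau_i\cdot\nabla)\bh}_{m,q;1/2}\lesssim\norm{\bh}_{m,q;1}, \qquad i=1,2,3.
\end{equation}
Put $X=\chi\tau_i$ and define the first order operator
\[
\cT\ba=(X\cdot\nabla)\ba-(\ba\cdot\nabla)X+(\divv X)\ba .
\]
A direct computation gives $\divv\cT\ba=\divv(X\divv\ba)$, so $\psi=\cT\bu$ is divergence free.
It vanishes on $\partial\Omega$, because $\bu$ does and $X$ is tangent to $\partial\Omega$.
It also vanishes near $\partial B(1)$ and at the times $-1$ and $0$.
Hence it is allowed in \eqref{E45}.
We have
\[
L\psi=\cT\bff-\cT\nabla P+(L\cT-\cT L)\bu .
\]
The commutator contains no time derivative and has order at most two in space.
Its coefficients are bounded, since $\gamma$ is bounded in $C^4$.
Moreover $|\cT\nabla P-\nabla(X\cdot\nabla P)|\lesssim|\nabla P|$.
Therefore
\[
L\psi+\nabla(X\cdot\nabla P)=(X\cdot\nabla)\bff+(\divv X)\bff+R,
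\]
where now
\[
|R|\lesssim|\bff|+|\nabla P|+|\bu|+|\nabla\bu|+|\nabla^2\bu|.
\]
By Lemma \ref{L1}, $\norm{R}_{m',q';1}\lesssim\norm{\bff}_{m',q'}$.
Using \eqref{E45} and integrating by parts, we get
\[
\Big|\int\bff\cdot(X\cdot\nabla)\bh\Big|=\Big|\int\bh\cdot R\Big|\lesssim\norm{\bh}_{m,q;1}\norm{\bff}_{m',q'},
\]
which proves \eqref{E48}.

\item
A general Stokes pair has the regularity assumed above in $Q^+(1/4)$, by Lemma \ref{L2}.
We apply rescaled forms of \eqref{E46} at the radii $1/4$, $1/8$, $1/16$, and of \eqref{E48} at the radius $1/32$.
The result is
\[
\norm{\bh}_{m,q;2\rho}+\sum_{i=1}^3\norm{(\tau_i\cdot\nabla)\bh}_{m,q;2\rho}\lesssim\norm{\bh}_{6/5,q;1}.
\]
Finally, $\divv\bh=0$ implies
\[
\partial_3(\bh\cdot\nabla d)=-(\tau_1\cdot\nabla)h_1-(\tau_2\cdot\nabla)h_2,
\]
so \eqref{Hardy} bounds the last term of \eqref{E43}. \qedhere
\end{enumerate}
\end{proof}

We can now prove the main decay estimate.

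\begin{lem}
\label{L7}
There is $K_2>1$ such that, if $r$ is admissible for $z\in\Gamma_T$, $Y(z,r)\le1/K_2$, and $0<\theta\le2^{-8}$, then
\[
Y(z,\theta r)\le K_2\theta^{\sigma/2}Y(z,r)+K_2\theta^{-1}Y(z,r)^{4/3}.
\]
\end{lem}

\begin{proof}
Take $z=0$, $r=1$, and write $Y=Y(1)\le1$.
Then $F(1)\le Y$ and $H(1)\le Y^{3/2}$.

\begin{enumerate}[\bf{Step} 1)]
\item
Let $(\bw,\pi_1)$ be the solution from Lemma \ref{L1} with $\bff=-\mathbf{1}_{Q^+(1)}(\bv\cdot\nabla)\bv$, and put
\[
\bh=\bv-\bw, \qquad \pi_2=\pi-\pi_1 .
\]
Since $\bv$ lies in the energy class, $\bff\in\cL^{9/8,3/2}$.
By Lemma \ref{L1} with these exponents, $(\bh,\pi_2)$ is a Stokes pair in $Q^+(1)$.
The same lemma with the exponents $(6/5,l)$ gives
\begin{equation}
\label{E49}
\norm{\bw}_{6/5,\infty}+\norm{\bw}_{6,l}+\norm{\bw}_{2,2}+\norm{\pi_1}_{2,l}\lesssim Y^{3/2}.
\end{equation}
Here we used $\norm{\bw}_{6,l}\lesssim\norm{\nabla\bw}_{2,l}$ and $\norm{\bw}_{2,2}^2\le\norm{\bw}_{6/5,\infty}\norm{\bw}_{6,1}$.
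In particular $\norm{\bh}_{6/5,q;1}\lesssim Y$.
Let $g$ be given by \eqref{E43} and let $\rho=2^{-7}$.
Lemma \ref{L6} and the inequality $|\bw|\le|\bv|+g$ yield
\begin{equation}
\label{E410}
\norm{g}_{m,q;\rho}+\norm{\bw}_{4,q;\rho}\lesssim Y .
\end{equation}

\item
We derive a local energy inequality for $\bw$.
In $Q^+(1/4)$, the field $\bw=\bv-\bh$ lies in the energy class by \eqref{E34}, and $\partial_t\bv,\nabla^2\bv,\nabla\pi\in\cL^{9/8,3/2}$ by Lemmas \ref{L1} and \ref{L2}.
Let $\phi\in C_c^\infty(B(\rho)\times(-\rho^2,\rho^2))$ be nonnegative.
As $m\ge9$, we may multiply the equation of $\bv$ by $\phi\bh$, and the equation of $\bh$ by $\phi\bv$ and by $\phi\bh$.
Writing $\iint$ for the integral over $\Omega\times(-1,t)$, we obtain
\begin{align*}
\int(\phi\,\bv\cdot\bh)(t)+2\iint\phi\nabla\bv:\nabla\bh
&=\iint\bv\cdot\bh\,(\partial_t\phi+\Delta\phi)+(\pi\bh+\pi_2\bv)\cdot\nabla\phi \\
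&\quad-\iint\phi\,\bh\cdot(\bv\cdot\nabla)\bv, \\
\int(\phi|\bh|^2)(t)+2\iint\phi|\nabla\bh|^2
&=\iint|\bh|^2(\partial_t\phi+\Delta\phi)+2\pi_2\bh\cdot\nabla\phi .
\end{align*}
Since $|\bv|^2-|\bw|^2=2\bv\cdot\bh-|\bh|^2$ and $\divv\bv=0$, we also have
\[
\iint(|\bv|^2-|\bw|^2)\bv\cdot\nabla\phi
=-2\iint\phi\,\big(\bh\cdot(\bv\cdot\nabla)\bv+\bw\cdot(\bv\cdot\nabla)\bh\big).
\]
Add the second identity to \eqref{LEI}, subtract twice the first, and use the third.
For almost every $t$ this gives
\begin{equation}
\label{E411}
\begin{split}
\int(\phi|\bw|^2)(t)+2\iint\phi|\nabla\bw|^2
&\le\iint|\bw|^2(\partial_t\phi+\Delta\phi)+(|\bw|^2\bv+2\pi_1\bw)\cdot\nabla\phi \\
&\quad-2\iint\phi\,\bw\cdot(\bv\cdot\nabla)\bh .
\end{split}
\end{equation}
The pressure $\pi_2$, for which we have no bound, has cancelled.

\item
Take $\phi=\xi^2$, where $\xi$ is a fixed cutoff function equal to $1$ on $Q(\rho/2)$.
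Put
\[
W=\xi\bw, \qquad A=\norm{W}_{2,\infty}+\norm{\nabla W}_{2,2}<\infty .
\]
By \eqref{Hardy}, the Sobolev inequality, and interpolation,
\begin{equation}
\label{E412}
\norm{W/d}_{2,2}+\norm{W}_{a,b}\lesssim A \qquad\text{if } 2\le a\le6 \text{ and } \frac3a+\frac2b\ge\frac32 .
\end{equation}
By \eqref{E44}, $|(\bv\cdot\nabla)\bh|\lesssim g^2+g|\bw|/d$.
Hence \eqref{E411} implies
\[
A^2\lesssim\int_{Q^+(\rho)}|\bw|^2+\int_{Q^+(\rho)}|W|\big(|\bw||\bv|+|\pi_1|+g^2\big)+\int_{Q^+(\rho)}g|W|\frac{|W|}{d}
=:I+II+III.
\]
From \eqref{E49} and \eqref{E410} we get $I\lesssim Y^3$ and
\[
II\le\norm{W}_{2,\infty}\big(\norm{\bw}_{4,2;\rho}\norm{\bv}_{4,2;\rho}+\norm{\pi_1}_{2,1}+\norm{g}_{4,2;\rho}^2\big)\lesssim AY^{3/2}.
\]
For $III$, let $1/a=1/2-1/m$ and $1/b=1/2-1/q$.
Then $3/a+2/b=3/2+\sigma/2$ by \eqref{E31}, and so
\[
III\le\norm{g}_{m,q;\rho}\norm{W}_{a,b}\norm{W/d}_{2,2}\lesssim YA^2 .
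\]
If $K_2$ is large, then $Y$ is so small that this term can be absorbed.
We conclude that
\begin{equation}
\label{E413}
A\lesssim Y^{3/2}.
\end{equation}

\item
Since $\theta\le\rho/2$, we have $\bv=\bh+W$ in $Q^+(\theta)$.
By \eqref{E410}, \eqref{E412}, \eqref{E413}, and $q<8/3$,
\[
F(\theta)\lesssim\theta^{\sigma-3/4}\big(\theta^{3/4-3/m}\norm{\bh}_{m,q;\rho}+\norm{W}_{4,q}\big)
\lesssim\theta^{\sigma/2}Y+\theta^{-1}Y^{3/2}.
\]
In the same cylinder, $|(\bv\cdot\nabla)\bv|\lesssim|\bv||\nabla W|+g|W|/d+g^2$.
The first two terms are $O(YA)$ in $\cL^{4/3,l}$, and the third is $O(Y^2)$ in $\cL^{2,q/2}$.
As $l<q/2$, it follows that $H(\theta)\lesssim\theta^{-3/2}Y^2$.
The bounds for $F(\theta)$ and $H(\theta)^{2/3}$ add up to the assertion. \qedhere
\end{enumerate}
\end{proof}

The last inequality shows that the pressure decays once the velocity does.
It is a variant of the pressure estimates in \cite{Se2, GKT, CY}.
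What matters for us is that the right side is linear in $G$.

\begin{lem}
\label{L8}
There is $K_3>1$ such that, if $r$ is admissible for $z\in\Gamma_T$, $F(z,r)\le1$, and $0<\theta\le1/8$, then
\begin{gather}
\label{E414}
r^{-2}\int_{Q^+(z,r/2)}|\bv|^3\le K_3F(z,r)^2\big(1+G(z,r)\big), \\
\label{E415}
G(z,\theta r)\le K_3\theta^{2/3}G(z,r)+K_3\theta^{-4/3}F(z,r)^{1/3}\big(1+G(z,r)\big).
\end{gather}
\end{lem}

\begin{proof}
Take $z=0$, $r=1$, and write $F=F(1)$, $G=G(1)$.
Subtracting a function of time from $\pi$ affects neither \eqref{NS} nor \eqref{LEI}, so we assume $\inp{\pi}_1=0$.
Let $\xi\in C_c^\infty(B(1)\times(-1,1))$ satisfy $0\le\xi\le1$ and $\xi=1$ on $Q(1/2)$.
Put $V=\xi\bv$ and $A=\norm{V}_{2,\infty}+\norm{\nabla V}_{2,2}$.
Then
\[
\norm{V}_{3,3}^3\le\int_{Q^+(1)}|V||\bv|^2\le\norm{V}_{2,\infty}\norm{\bv}_{4,2;1}^2\le AF^2 .
\]
Thus \eqref{LEI} with $\phi=\xi^2$ gives
\[
A^2\lesssim F^2+AF^2+G\norm{V}_{3,3}\le 1+A+GA^{1/3}.
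\]
Hence $A^{5/3}\lesssim1+G$, and \eqref{E414} follows.
By interpolation, $\norm{V}_{12/5,6}\le\norm{V}_{2,\infty}^{2/3}\norm{V}_{4,2}^{1/3}\le A^{2/3}F^{1/3}$.
Consequently
\[
\norm{(\bv\cdot\nabla)\bv}_{12/11,3/2;1/2}\le\norm{V}_{12/5,6}\norm{\nabla V}_{2,2}\lesssim F^{1/3}(1+G)=:M .
\]

Let $(\bw,\pi_1)$ be the solution from Lemma \ref{L1} with $\bff=-\mathbf{1}_{Q^+(1/2)}(\bv\cdot\nabla)\bv$.
Since $(12/11)^*=12/7>3/2$,
\[
\norm{\nabla\bw}_{3/2,3/2;1}+\norm{\pi_1}_{3/2,3/2;1}\lesssim M .
\]
The remainder $(\bh,\pi_2)=(\bv-\bw,\pi-\pi_1)$ is a Stokes pair in $Q^+(1/2)$.
Lemma \ref{L2} and the embedding $W^{1,m}\subset L^\infty$ give
\[
\norm{\nabla\bh}_{\infty,3/2;1/8}+\norm{\pi_2-\inp{\pi_2}_{1/8}}_{\infty,3/2;1/8}\lesssim G+M .
\]
Since $|B^+(\theta)|^{2/3}\lesssim\theta^2$, we obtain $\theta^{4/3}G(\theta)\lesssim M+\theta^2(G+M)$, which implies \eqref{E415}.
\end{proof}

\section{Proof of Theorem \ref{T}}
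\label{S5}

We first prove the regularity criterion and then count the cylinders on which it fails.
Because the functional $E$ has a spatial exponent below $2$, the criterion tolerates a weight that vanishes on the boundary.
This weight is what allows us to sum over all scales.
Let $\delta(y)=\dist(y,\partial\Omega)$.

\begin{prop}
\label{P}
There are $\varepsilon,\cE>0$, depending only on $\Omega$, with the following property.
A point $z\in\Gamma_T$ is regular if, for one admissible radius $r$,
\begin{equation}
\label{E51}
r^{-2/3}\norm{\nabla\bv}_{\cL^{9/5,2}(Q^+(z,r))}<\varepsilon .
\end{equation}
This is the case if
\begin{equation}
\label{E52}
\int_{Q^+(z,r)}\Big(\frac{\delta(y)}{r}\Big)^{1/10}|\nabla\bv|^2\,dyds<\cE r ,
\end{equation}
and in particular if $r^{-1}\int_{Q^+(z,r)}|\nabla\bv|^2\,dyds<\cE$.
\end{prop}

\begin{proof}
\begin{enumerate}[\bf{Step} 1)]
\item
Choose $\theta\in(0,2^{-8}]$ and then $\varepsilon_1\in(0,1/K_2]$ so that
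\[
K_2\theta^{\sigma/2}\le\frac14, \qquad K_3\theta^{2/3}\le\frac14, \qquad K_2\theta^{-1}\varepsilon_1^{1/3}\le\frac14 .
\]
Set $\varepsilon=\varepsilon_1/K_1$ and $\rho_k=\theta^kr/2$.
If \eqref{E51} holds, then $Y(\rho_0)\le\varepsilon_1$ by Lemma \ref{L5}.
By Lemma \ref{L7}, $Y(\rho_k)\le\varepsilon_1$ implies $Y(\rho_{k+1})\le Y(\rho_k)/2$.
Hence
\begin{equation}
\label{E53}
F(\rho_k)\le Y(\rho_k)\le2^{-k}\varepsilon_1 \qquad\text{for all } k\ge0 .
\end{equation}

\item
By \eqref{E415} and \eqref{E53},
\[
G(\rho_{k+1})\le\Big(\frac14+\beta_k\Big)G(\rho_k)+\beta_k, \qquad \beta_k=K_3\theta^{-4/3}2^{-k/3}.
\]
Each $G(\rho_k)$ is finite and $\beta_k\to0$, so $G(\rho_k)\to0$.
Together with \eqref{E414} and \eqref{E53}, this shows that the left side of \eqref{E35} at the radius $\rho_k/2$ tends to zero.
By Lemma \ref{L3}, $z$ is regular.
The size of the pressure affects the scale at which \eqref{E35} is reached, but not the threshold $\varepsilon$.

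\item
At each time, the H\"older inequality gives
\[
\norm{\nabla\bv}_{L^{9/5}(B^+(x,r))}^2
\le\bigg(\int_{B^+(x,r)}\Big(\frac\delta r\Big)^{-9/10}\bigg)^{1/9}\int_{B^+(x,r)}\Big(\frac\delta r\Big)^{1/10}|\nabla\bv|^2 .
\]
The first factor is $O(r^{1/3})$.
Integrating in time, we find
\[
E(z,r)^2\lesssim r^{-1}\int_{Q^+(z,r)}\Big(\frac\delta r\Big)^{1/10}|\nabla\bv|^2 .
\]
Thus \eqref{E52} implies \eqref{E51} when $\cE$ is a small multiple of $\varepsilon^2$.
The last assertion holds because $\delta<r$ in $B^+(x,r)$. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Let $K\subset\cS$ be compact, and let $r_K>0$ be admissible for all points of $K$.
Fix $r\le r_K$.
Choose a maximal family of points $z_j=(x_j,t_j)\in K$, $1\le j\le M$, such that
\[
\max\set{|x_i-x_j|,\,|t_i-t_j|^{1/2}}\ge2r \qquad\text{for } i\ne j .
\]
The cylinders $Q(z_j,r)$ are pairwise disjoint.
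By maximality, the cylinders $Q((x_j,t_j+4r^2),3r)$ cover $K$, so $N(K,3r)\le M$.
Condition \eqref{E52} fails at each $z_j$, and summing over $j$ gives
\[
\cE r\,N(K,3r)\le\int_{D_T\cap\set{\delta<r}}\Big(\frac\delta r\Big)^{1/10}|\nabla\bv|^2\,dyds .
\]
Divide by $r$ and integrate over $0<r<r_K$.
Since $\int_\delta^\infty(\delta/r)^{1/10}\,dr/r=10$, Fubini's theorem yields
\begin{equation}
\label{E54}
\int_0^{3r_K}N(K,r)\,dr\le\frac{30}{\cE}\int_{D_T}|\nabla\bv|^2\,dyds<\infty .
\end{equation}
This proves \eqref{E12}.
Statement (i) follows from Remark \ref{R1}.
So does (ii), because $\cS$ is a countable union of compact sets.
\end{proof}

\begin{rem}
Nothing stronger than \eqref{E12} follows from Proposition \ref{P} and the square integrability of $\nabla\bv$ alone.
Indeed, let $K\subset\Gamma_T$ be any nonempty compact set satisfying \eqref{E12}, and let $\varrho$ be the parabolic distance to $K$.
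The set $\set{\varrho<r}$ has measure $O(r^5N(K,r))$, so $\varrho^{-2}\in L^2(D_T)$.
Yet a fixed multiple of $\varrho^{-2}$, put in place of $|\nabla\bv|$, violates \eqref{E51} at every point of $K$ and every admissible radius.
We do not claim that the dimension $1$ is attained by a solution.
Nor does the argument apply to interior singular points, since without the boundary condition Lemma \ref{L4} fails for gradients of harmonic functions.
\end{rem}

\end{document}
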